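\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\innerp}[1]{\langle {#1} \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The Non-Smoothness of Refinable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compactly supported refinable function of finite mask is never infinitely differentiable. Daubechies and Lagarias proved this on the line for integer dilation and translations. Wang and Xu proved it for every dimension, dilation and set of translations, using the convex geometry of the iterated masks and the Borel--Cantelli Lemma. We give a much shorter proof of the general theorem. It consists of differentiating the refinement equation along an eigenvector of the dilation and evaluating the result at a single point. The same computation also yields upper bounds on the regularity in terms of the spectral radius of the dilation.
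\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real $n\times n$ matrix that is {\em expanding}, meaning that its eigenvalues lie outside the closed unit disk. Let $\D\subset\R^n$ be finite and nonempty, and let $c_d$, $d\in\D$, be nonzero complex numbers. We consider the {\em refinement equation}
\begin{equation}\label{1.1}
   f(x)=\sum_{d\in\D}c_d\,f(Ax-d),\qquad x\in\R^n.
\end{equation}
A solution $f\not\equiv 0$ is called a {\em refinable function of finite mask}, with {\em dilation} $A$ and {\em translations} $\D$. We make no arithmetic assumption on $A$ or $\D$, and we do not normalize $\sum_d c_d$ or $\int f$. For continuous $f$ it makes no difference whether \eqref{1.1} is required everywhere or almost everywhere.

Compactly supported solutions of \eqref{1.1} generate wavelets and arise as limits of subdivision schemes, and in both roles one wants them to be smooth. Any finite order of smoothness can be reached, as the B-splines and the scaling functions of Daubechies \cite{Dau} show. Infinite smoothness cannot. For $n=1$ with integer dilation and translations this is due to Daubechies and Lagarias \cite{DL}. Their argument produces eigenvalues of a finite matrix from the derivatives of $f$, and it carries over to integer data in several variables; see \cite{CHM,CDM}.

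Without an invariant lattice that matrix is not available. Dubickas and Xu \cite{DX} treated $n=1$ with any real dilation $\lambda>1$ and rational translations, by means of the distribution of $\xi\lambda^j$ modulo one. The general case was settled by Wang and Xu \cite{WX}, and theirs is the only proof in this generality that we know of. They iterate \eqref{1.1} and use the Borel--Cantelli Lemma to show that infinitely many of the sets $\D+A\D+\dots+A^{m-1}\D$ have an extremal point that is uniformly isolated from the others. They then contradict the flatness of $f$ at the boundary of its support.

The purpose of this paper is to give a simpler proof of their theorem:

\begin{theorem}[Wang and Xu \cite{WX}]\label{theo-1.1}
   No compactly supported refinable function of finite mask on $\R^n$ belongs to $C^\infty(\R^n)$.
\end{theorem}

Our proof does not iterate the mask, needs no generic direction, and does not examine the boundary of the support. Its ingredients are the chain rule, the injectivity of the Fourier transform and the triangle inequality.

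The ideas behind it have earlier sources. Differentiating the equation is the classical first step \cite{DL}, and derivatives along eigenvectors of an integer dilation matrix are used by Charina and Protasov \cite{CP}. That an extreme translation limits the regularity is the idea behind \cite{WX}, and it appears earlier in Malone's study \cite{Mal} of the edges of the support. Exponentially weighted maxima are a familiar device going back at least to Bielecki \cite{Bie}, and domination of an exponential sum by one term is known as lopsidedness in the theory of amoebas \cite{Pur}. What we add is the observation that such a weight makes it unnecessary to {\em isolate} an extreme term of \eqref{1.1}. It is enough that this term {\em outweighs} the others at one point.

Section 2 contains the complete proof of Theorem \ref{theo-1.1}. Section 3, which is not needed for that proof, derives regularity bounds from the same computation.

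\section{Proof of Main Theorem}

We write $\innerp{\cdot,\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm. Fix an eigenvalue $\lambda\in\C$ of $A$ and an eigenvector $v\in\C^n\setminus\{0\}$ for it, and put $\partial_v:=\sum_{j=1}^n v_j\,\partial/\partial x_j$. We shall study the equation
\begin{equation}\label{2.1}
   g(x)=\sigma\sum_{d\in\D}c_d\,g(Ax-d),\qquad \sigma\in\C\setminus\{0\}.
\end{equation}
The first lemma shows that smoothness of $f$ produces solutions with large $|\sigma|$, and the second that $|\sigma|$ cannot be large.

\begin{lemma}\label{lem-2.1}
   Let $f\in C^K(\R^n)$ be a compactly supported refinable function satisfying \eqref{1.1}. Then $g=\partial_v^Kf$ is continuous, is supported in $\supp f$, is not identically zero, and satisfies \eqref{2.1} with $\sigma=\lambda^K$.
\end{lemma}

\begin{proof}
The first two assertions are clear. For the third, note that $\widehat g(\xi)=(i\sum_j v_j\xi_j)^K\widehat f(\xi)$, where the first factor is nonzero for almost every $\xi\in\R^n$. For the last, apply $\partial_v$ to \eqref{1.1} $K$ times, using the chain rule
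$\partial_v[\varphi(Ax-d)]=(\partial_{Av}\varphi)(Ax-d)=\lambda\,(\partial_v\varphi)(Ax-d)$.
\end{proof}

\begin{lemma}\label{lem-2.2}
   For each compact $\Omega\subset\R^n$ there is a constant $C$, depending only on $\Omega$, $\D$ and the $c_d$, with the following property. If a continuous function $g\not\equiv0$ supported in $\Omega$ satisfies \eqref{2.1}, then $|\sigma|\le C$.
\end{lemma}

\begin{proof}
Let $p$ be an element of $\D$ of largest norm. Then $\innerp{p,d-p}<0$ for every other $d\in\D$. Hence for $u=tp$ with $t>0$ large enough,
\begin{equation}\label{2.2}
   \delta:=|c_p|-\sum_{d\ne p}|c_d|\,e^{\innerp{u,d-p}}>0 .
\end{equation}
Let $z$ be a point where $|g(x)|e^{\innerp{u,x}}$ attains its maximum. Then $g(z)\neq0$ and
\begin{equation}\label{2.3}
   |g(x)|\le |g(z)|\,e^{\innerp{u,z-x}}\qquad\text{for all }x\in\R^n.
\end{equation}
Evaluate \eqref{2.1} at $y=A^{-1}(z+p)$, and apply \eqref{2.3} to the terms with $d\ne p$. This gives
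\begin{equation}\label{2.4}
   |g(y)|=|\sigma|\,\Bigl|c_p\,g(z)+\sum_{d\ne p}c_d\,g(z+p-d)\Bigr|
   \ge|\sigma|\,\delta\,|g(z)| .
\end{equation}
In particular $g(y)\neq0$, so $y$ and $z$ both lie in $\Omega$. By \eqref{2.3} with $x=y$ we get $|\sigma|\,\delta\le e^{\|u\|\diam\Omega}$. Since $u$ and $\delta$ depend only on $\D$ and the $c_d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-1.1}]
If $f$ were in $C^\infty(\R^n)$, the two lemmas with $\Omega=\supp f$ would give $|\lambda|^K\le C$ for every $K$. This is impossible because $|\lambda|>1$.
\end{proof}

\begin{remark}
We have used only that $A$ is invertible and has {\em one} eigenvalue of modulus greater than $1$. Theorem \ref{theo-1.1} therefore holds for all such matrices, expanding or not.
\end{remark}

\section{Regularity Upper Bounds}

Let $\rho$ be the spectral radius of the expanding matrix $A$. Taking $|\lambda|=\rho$ in Section 2, we see that a compactly supported refinable function $f\in C^K(\R^n)$ satisfies
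$$
   \rho^K\le\delta^{-1}e^{\|u\|\diam(\supp f)}
$$
whenever \eqref{2.2} holds. By letting the weight vary we obtain bounds that do not involve the support. Let $\D_e$ be the set of vertices of the convex hull of $\D$, and let $b:=\min\{|c_d|:d\in\D_e\}$.

\begin{theorem}\label{theo-3.1}
   Let $K\ge0$, and let $f\in C^K(\R^n)$ be a compactly supported refinable function satisfying \eqref{1.1}. Then
   \begin{equation}\label{3.1}
      K<\frac{\log b^{-1}}{\log\rho}.
   \end{equation}
   If moreover $w\in\R^n$ is an eigenvector of $A^T$ with eigenvalue $\mu>1$, and $\innerp{w,\cdot}$ has a unique maximizer $d_w$ in $\D$, then
   \begin{equation}\label{3.2}
      K<\frac{\log|c_{d_w}|^{-1}}{\log\rho}.
   \end{equation}
\end{theorem}

\begin{proof}
For $u\in\R^n\setminus\{0\}$ and $j\geq0$ put $u_j=(A^T)^ju$. Choose $p_j\in\D_e$ maximizing $\innerp{u_j,\cdot}$ over $\D$, and set
$$
   \ep_j:=\sum_{d\ne p_j}\frac{|c_d|}{|c_{p_j}|}\,e^{\innerp{u_j,d-p_j}}.
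$$

\smallskip\noindent
{\bf Claim:} {\em If $\sum_j\ep_j<\infty$, then $\rho^{Km}\prod_{j=0}^{m-1}|c_{p_j}|\to0$ as $m\to\infty$.}

\smallskip
Take $g$ from Lemma \ref{lem-2.1} with $|\lambda|=\rho$, let $S=\supp g$, and define
$$
   h_j:=\max_{x\in S}\,\innerp{u_j,x},\qquad
   M_j:=\max_{x\in S}\,|g(x)|\,e^{\innerp{u_j,x}-h_j}>0 .
$$
By \eqref{2.1} we have $AS\subseteq S+\D$, so $h_{j+1}\le h_j+\innerp{u_j,p_j}$. Let $z$ attain $M_j$ and let $y=A^{-1}(z+p_j)$. Then
$$
   \innerp{u_{j+1},y}-h_{j+1}=\innerp{u_j,z+p_j}-h_{j+1}\ge\innerp{u_j,z}-h_j .
$$
If $\ep_j<1$, then \eqref{2.2} holds for the pair $(u_j,p_j)$ with $\delta=|c_{p_j}|(1-\ep_j)$, and hence so does \eqref{2.4}. Therefore
$$
   M_{j+1}\ge\rho^K|c_{p_j}|\,(1-\ep_j)\,M_j\qquad\text{for all large }j.
$$
The product of the factors $1-\ep_j$ over these $j$ is positive, so it remains to show that $M_j\to0$. Given $\eta>0$, choose $r>0$ such that $|g(x)-g(x')|\le\eta$ whenever $\|x-x'\|\le r$. If $\innerp{u_j,x}>h_j-r\|u_j\|$, then $x+ru_j/\|u_j\|\notin S$, and so $|g(x)|\le\eta$. Thus
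$$
   M_j\le\max\bigl\{\eta,\ \|g\|_\infty\,e^{-r\|u_j\|}\bigr\}.
$$
As $A$ is expanding, $\|u_j\|\to\infty$, and the claim follows.

For \eqref{3.2} take $u=w$. Then $u_j=\mu^jw$, $p_j=d_w$, and $\ep_j=O(e^{-\gamma\mu^j})$ for some $\gamma>0$. The claim gives $\rho^K|c_{d_w}|<1$.

For \eqref{3.1} we take $u$ generic, by an integrated form of the Borel--Cantelli step in \cite{WX}. Let $\E=(\D-\D)\setminus\{0\}$. For $a\in\E$, integrating first in the direction of $A^ja$ gives
$$
   \int_{\|u\|\le1}e^{-|\innerp{u,A^ja}|}\,du
   \le\frac{2^n}{\|A^ja\|}\le\frac{2^n\|A^{-j}\|}{\|a\|},
$$
and the right-hand side is summable in $j$. Hence some $u\neq0$ satisfies $\sum_j\sum_{a\in\E}e^{-|\innerp{u_j,a}|}<\infty$. Since $\innerp{u_j,d-p_j}\le0$ for all $d\in\D$, this $u$ has $\sum_j\ep_j<\infty$. Now $|c_{p_j}|\ge b$, so the claim gives $\rho^Kb<1$.
\end{proof}

\begin{remark}
The corresponding bounds in \cite[Section 3]{WX} have, in place of $\rho$, the smallest modulus of an eigenvalue of $A$ in \eqref{3.1} and the eigenvalue $\mu$ in \eqref{3.2}. The bounds above are thus at least as strong, and they are stronger whenever those numbers are less than $\rho$. The second bound is stated in \cite{WX} for negative $\mu$ as well. In that case our points $p_j$ alternate between $d_w$ and $d_{-w}$, and, if both maximizers are unique, the claim gives $\rho^{2K}|c_{d_w}c_{d_{-w}}|<1$ instead.
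\end{remark}

\begin{remark}
The bound \eqref{3.1} is sharp for B-splines. The cardinal B-spline of degree $k\ge1$ lies in $C^{k-1}(\R)$ and is refinable with $A=2$ and $b=2^{-k}$, so \eqref{3.1} reads $K<k$.
\end{remark}

\end{document}
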